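\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\R{\mathbb R}
\newcommand\A{\mathcal A}

\begin{document}

\title[Fractional problems on exterior domains via polarization]
{An elementary existence proof for a fractional elliptic problem on exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Alves, Molica Bisci and Torres Ledesma: the problem
$$
\left\{
\begin{array}{l}
(-\Delta)^{s}u + u = |u|^{p-2}u \quad\mbox{in } \Omega,\\
u \geq 0, \quad u \not\equiv 0, \\
u=0 \quad \mbox{in } \R^N \setminus \Omega,
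\end{array}
\right.
$$
with $s\in(0,1)$, $N>2s$ and $p\in(2,2^*_s)$, is solvable whenever $\R^N\setminus\Omega$ lies in a small ball. The solution is obtained by alternating inverse iteration with a polarization that moves mass away from the hole. Only Sobolev embeddings and Brouwer's fixed point theorem are needed. The proof uses no splitting of Palais--Smale sequences, no deformation lemma, and neither existence nor uniqueness of a ground state in $\R^N$.
\end{abstract}

\subjclass[2020]{Primary 35R11; Secondary 35J61, 35A15.}
\keywords{Fractional Laplacian, exterior domain, polarization, inverse iteration}

\maketitle

\section{Introduction}

This paper is about the solvability of the nonlocal Dirichlet problem
$$
\left\{
\begin{array}{l}
(-\Delta)^{s}u + u = |u|^{p-2}u \quad\mbox{in } \Omega,\\
u \geq 0, \quad u \not\equiv 0, \\
u=0 \quad \mbox{in } \R^N \setminus \Omega.
\end{array}
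\right.
\leqno{(P)}
$$
Throughout, $s\in(0,1)$, $N>2s$, $2<p<2^*_s:=\frac{2N}{N-2s}$, and $\Omega\subset\R^N$ is an exterior domain. By this we mean any open set with bounded complement; no regularity of $\partial\Omega$ is required.

The local case $s=1$ goes back to Benci and Cerami \cite{BC}. There a solution cannot be found by minimization, and they obtained one, for a small hole, by a minimax argument based on a family of translates, a barycenter map and the Brouwer degree. To recover compactness they split Palais--Smale sequences into solutions of the limit problem in $\R^N$, and used the uniqueness of its positive solution to find an interval of levels at which nothing is lost at infinity. For holes of arbitrary size, see Bahri and Lions \cite{BL}.

For $s\in(0,1)$, existence for a small hole is the main theorem of Alves, Molica Bisci and Torres Ledesma \cite{AMT}. They follow the scheme of \cite{BC}, as does the later work \cite{Yi} on a half-space with a hole. The scheme requires a splitting lemma, a deformation lemma, and estimates for truncations of the ground state of
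\begin{equation}\label{limit}
(-\Delta)^{s}u + u = |u|^{p-2}u \quad\mbox{in } \R^N .
\end{equation}
It also requires a nonnegative profile lost at infinity to be identified with that ground state. For this, \cite{AMT} appeals to the deep uniqueness theorems of Frank and Lenzmann \cite{FL} and Frank, Lenzmann and Silvestre \cite{FLS}. Those theorems concern ground states. Uniqueness among all positive solutions is a further question; see \cite{JZZ} for a recent discussion and for results when $N=1$.

Our aim is to prove the theorem of \cite{AMT}, in its full range of parameters, without any of these tools and without any information about the solutions of \eqref{limit}.

\begin{theorem}\label{main}
There is $\rho^*=\rho^*(N,s,p)>0$ such that $(P)$ has a weak solution for every exterior domain $\Omega$ whose complement lies in a ball $B(0,\rho)$ with $\rho<\rho^*$.
\end{theorem}

The idea is the following. A function whose Sobolev quotient is almost minimal is concentrated near one point, its barycenter. We use two maps, neither of which increases the quotient. One is inverse iteration, whose fixed points give solutions. The other is a polarization, that is, a two-point rearrangement, which folds a function away from the hole. When the two maps are alternated, a barycenter that has left a certain fixed ball never returns to it. By Brouwer's theorem, for each $n$ some orbit has its barycenter at the origin at time $n$. This orbit has therefore spent all $n$ steps in the ball, and in one of them the quotient has dropped by only $O(1/n)$. So we get approximate solutions that stay near the hole, and a weak limit of them solves $(P)$ after multiplication by a constant.

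Most of the ingredients are known. The use of translates and of a barycenter comes from \cite{BC}. Lemma \ref{bary} is a quantitative instance of Lions' concentration principle \cite{Lions}, proved by the usual localization argument, and its barycenter is modelled on those of \cite{BW,CP}. For the monotonicity of inverse iteration see \cite{Ercole}, and for the polarization inequality see \cite{Baernstein,BS}. Polarization has been used in minimax arguments to obtain symmetry \cite{SVS,VS}, and to compare eigenvalues when an obstacle is moved \cite{AA,AB}. The smallness condition in Lemma \ref{segment} plays the same role as in the first step of the integral method of moving planes \cite{CLO}. In semiclassical problems, Byeon and Tanaka \cite{BT} avoid uniqueness assumptions by alternating a gradient flow with a flow of translations. What is new here, to our knowledge, is the use of polarization to confine approximate solutions to a bounded region. We prove all the ingredients in the form needed.

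Section 2 sets up the barycenter and the family of translates. Section 3 treats inverse iteration, and Section 4 treats polarization. They are combined in Section 5 to prove Theorem \ref{main}.

\section{Preliminary results}

We write $|\cdot|_q$ for the norm of $L^q(\R^N)$ and $B(y,r)$ for open balls. The Hilbert space $H^s(\R^N)$ has the norm given by
$$
\|u\|^2:=|u|_2^2+[u]^2,\qquad [u]^2:=\iint_{\R^{2N}}\frac{|u(x)-u(z)|^2}{|x-z|^{N+2s}}\,dz\,dx,
$$
and the corresponding inner product $\langle\cdot,\cdot\rangle$. As in \cite{AMT}, we omit the normalizing constant of $(-\Delta)^s$, which plays no role. Replacing $u$ by $|u|$ or by $u^+$ does not increase $\|u\|$. Consider the closed subspace
$$
X_0^s:=\{u\in H^s(\R^N):\ u=0 \mbox{ a.e. in } \R^N\setminus\Omega\}.
$$
A weak solution of $(P)$ is a nonnegative $u\in X_0^s\setminus\{0\}$ with $\langle u,\psi\rangle=\int u^{p-1}\psi\,dx$ for all $\psi\in X_0^s$. Integrals with no domain indicated are over $\R^N$. We use the following standard facts (see \cite{DPV}).

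\begin{theorem}\label{sobolev}
The space $C_0^\infty(\R^N)$ is dense in $H^s(\R^N)$. The space $H^s(\R^N)$ embeds continuously into $L^p(\R^N)$, and compactly into $L^p(B)$ for every ball $B$.
\end{theorem}

In particular,
$$
M:=\inf\{\|u\|^2:\ u\in H^s(\R^N),\ |u|_p=1\}>0 .
$$
Fix $\eta\in(0,\frac12)$ so small that
\begin{equation}\label{eta}
p(p-1)(2\eta)^{\frac{p-2}{p}}\le 1,
\end{equation}
and then $\delta\in(0,1)$ so small that
\begin{equation}\label{delta}
(1+\delta)^{-\frac{2p}{p-2}}>1-\eta
\qquad\mbox{and}\qquad
(1-\eta)^{1/p}-\sqrt\delta\ge\eta^{1/p}.
\end{equation}
The whole argument takes place in the set
$$
\A:=\{u\in X_0^s:\ u\ge0,\ |u|_p=1,\ \|u\|^2\le(1+\delta)M\},
$$
which we endow with the distance of $L^p(\R^N)$. Each $u\in\A$ defines a probability measure $\mu_u(E):=\int_E u^p\,dx$.

\begin{lemma}\label{bary}
There are $R\ge1$ and a continuous map $\tau:\A\to\R^N$ such that
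\begin{equation}\label{conc}
\mu_u\bigl(B(\tau(u),R)\bigr)>1-\eta\qquad\mbox{for all } u\in\A .
\end{equation}
Consequently,
\begin{equation}\label{meet}
\mbox{every set $E$ with $\mu_u(E)\ge\eta$ meets $B(\tau(u),R)$.}
\end{equation}
\end{lemma}

\begin{proof}
Take $\chi\in C_0^\infty(\R^N)$, $0\le\chi\le1$, so close to the indicator function of a ball that $|\chi|_2^2<(1+\delta)|\chi|_p^p$. Replacing $\chi$ by $\chi(\cdot/\ell)$ multiplies both sides by $\ell^N$, but $[\chi]^2$ only by $\ell^{N-2s}$. Taking $\ell$ large, we may assume that
$$
(|\chi|_2+[\chi])^2\le(1+\delta)|\chi|_p^p .
$$
Fix $r\ge1$ with $\operatorname{supp}\chi\subset B(0,r)$, put $\chi_y:=\chi(\cdot-y)$, and let $u\in\A$. We have
$$
\chi_y(x)u(x)-\chi_y(z)u(z)=\chi_y(x)\bigl(u(x)-u(z)\bigr)+u(z)\bigl(\chi_y(x)-\chi_y(z)\bigr).
$$
The triangle inequality in $L^2(|x-z|^{-N-2s}dx\,dz\,dy)$ and Fubini's theorem therefore give
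$$
\int\|\chi_yu\|^2dy\le|\chi|_2^2|u|_2^2+\bigl(|\chi|_2[u]+[\chi]|u|_2\bigr)^2\le(|\chi|_2+[\chi])^2\|u\|^2\le(1+\delta)^2M|\chi|_p^p .
$$
With $m:=\sup_y|\chi_yu|_p$, it follows that
$$
|\chi|_p^p=\int|\chi_yu|_p^p\,dy\le\frac{m^{p-2}}{M}\int\|\chi_yu\|^2dy\le m^{p-2}(1+\delta)^2|\chi|_p^p .
$$
Hence $m^p>1-\eta$ by \eqref{delta}, and so the continuous function
$$
\omega_u(y):=\bigl(\mu_u(B(y,r))-1+\eta\bigr)^+
$$
is positive at some point $y_0$. Two balls of $\mu_u$-measure greater than $\frac12$ intersect, so $\omega_u$ vanishes outside $B(y_0,2r)$. Thus
$$
\tau(u):=\frac{\int y\,\omega_u(y)\,dy}{\int\omega_u(y)\,dy}
$$
lies in $B(y_0,2r)$, and \eqref{conc} holds with $R:=3r$. If $u_n\to u$ in $\A$, then $\omega_{u_n}\to\omega_u$ uniformly. For large $n$ we have $\omega_{u_n}(y_0)>0$, so $\omega_{u_n}$ also vanishes outside $B(y_0,2r)$. Therefore $\tau(u_n)\to\tau(u)$.
\end{proof}

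\begin{lemma}\label{family}
There is $\rho^*=\rho^*(N,s,p)\in(0,1]$ with the following property. If $\R^N\setminus\Omega\subset B(0,\rho)$ and $\rho<\rho^*$, then there are a continuous map $\phi:\R^N\to\A$ and a constant $C$ such that
$$
|\tau(\phi(y))-y|\le C\qquad\mbox{for all } y\in\R^N .
$$
\end{lemma}

\begin{proof}
Choose $\varphi\in C_0^\infty(\R^N)$ with $|\varphi|_p=1$ and $\|\varphi\|^2<(1+\delta)M$. Choose a nonnegative $\zeta\in C_0^\infty(\R^N)$ with $\zeta\ge|\varphi|_\infty$ in $B(0,1)$, and put
$$
\zeta_\rho:=\zeta(\cdot/\rho),\qquad f_y:=\bigl(|\varphi(\cdot-y)|-\zeta_\rho\bigr)^+ .
$$
Then $f_y$ vanishes in $B(0,\rho)$, so $f_y\in X_0^s$. Moreover,
$$
\|f_y\|\le\|\varphi\|+\|\zeta_\rho\|\qquad\mbox{and}\qquad |f_y|_p\ge1-|\zeta_\rho|_p .
$$
Since $N>2s$, both $\|\zeta_\rho\|^2=\rho^N|\zeta|_2^2+\rho^{N-2s}[\zeta]^2$ and $|\zeta_\rho|_p$ tend to $0$ with $\rho$. So there is $\rho^*\in(0,1]$, independent of $y$ and $\Omega$, such that $\phi(y):=f_y/|f_y|_p$ belongs to $\A$ when $\rho<\rho^*$. The map $\phi$ is continuous because translations are continuous in $L^p(\R^N)$. The bound follows from \eqref{meet} with $E=y+\operatorname{supp}\varphi$.
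\end{proof}

From now on we assume that $\R^N\setminus\Omega\subset B(0,\rho)$ with $\rho<\rho^*$.

\section{A compactness result for the inverse iteration}

The following map takes the place of a gradient flow.

\begin{lemma}\label{iter}
There is a continuous map $T:\A\to\A$ such that, for every $u\in\A$:
\begin{itemize}
\item[$(i)$] $\langle Tu,\psi\rangle=\lambda(u)\int u^{p-1}\psi\,dx$ for all $\psi\in X_0^s$, where $M\le\lambda(u)\le2M$;
\item[$(ii)$] $\|u-Tu\|^2\le\|u\|^2-\|Tu\|^2$;
\item[$(iii)$] $|\tau(Tu)-\tau(u)|\le2R$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Riesz theorem there is $g\in X_0^s$ with $\langle g,\psi\rangle=\int u^{p-1}\psi\,dx$ for all $\psi\in X_0^s$. It is the unique minimizer of $\frac12\|\psi\|^2-\int u^{p-1}\psi\,dx$ on $X_0^s$. As $|g|$ is also a minimizer, $g\ge0$; and $g\ne0$ because $\langle g,u\rangle=1$. Set
$$
\lambda=\lambda(u):=1/|g|_p,\qquad Tu:=\lambda g .
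$$
Since $u\mapsto u^{p-1}$ is continuous from $\A$ to $L^{p/(p-1)}(\R^N)$, both $g$ and $Tu$ depend continuously on $u$. Testing with $u$ and with $Tu$, and using H\"older's inequality, we get
$$
\langle Tu,u\rangle=\lambda,\qquad \|Tu\|^2=\lambda\int u^{p-1}\,Tu\,dx\le\lambda .
$$
Hence $\|u-Tu\|^2=\|u\|^2-2\lambda+\|Tu\|^2\le\|u\|^2-\|Tu\|^2$. This is $(ii)$, and it shows that $Tu\in\A$. Also $M\le\|Tu\|^2\le\lambda\le\|Tu\|\,\|u\|\le2M$, which gives $(i)$.

Finally, $(ii)$ yields $|u-Tu|_p^2\le M^{-1}\|u-Tu\|^2\le\delta$. For $E=B(\tau(u),R)$, relations \eqref{conc} and \eqref{delta} then give $\mu_{Tu}(E)^{1/p}\ge(1-\eta)^{1/p}-\sqrt\delta\ge\eta^{1/p}$. Now $(iii)$ follows from \eqref{meet}.
\end{proof}

\begin{corollary}\label{compact}
Suppose that there is $\{v_n\}\subset\A$ such that $\|v_n-Tv_n\|\to0$ and $\{\tau(Tv_n)\}$ is bounded. Then $(P)$ has a weak solution.
\end{corollary}

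\begin{proof}
Along a subsequence, $\lambda(v_n)\to\lambda>0$, and $v_n$ and $Tv_n$ converge to the same $v\ge0$, weakly in $X_0^s$ and strongly in $L^p_{loc}(\R^N)$. By \eqref{conc}, there is a fixed ball $B$ with $\int_B(Tv_n)^p\,dx>1-\eta$ for all $n$, so $v\neq0$. The sequence $\{v_n^{p-1}\}$ is bounded in $L^{p/(p-1)}(\R^N)$ and converges locally in this space to $v^{p-1}$, hence it converges weakly. Passing to the limit in Lemma \ref{iter}$(i)$, we find
$$
\langle v,\psi\rangle=\lambda\int v^{p-1}\psi\,dx\qquad\mbox{for all }\psi\in X_0^s .
$$
Thus $\lambda^{1/(p-2)}v$ solves $(P)$.
\end{proof}

\section{Proof of the polarization estimates}

For a unit vector $e$ and $t\ge1$, let $H=H(e,t):=\{x\in\R^N:\ x\cdot e>t\}$. Since $\rho<1$, the hole $\R^N\setminus\Omega$ lies in $H^c$. Let $\bar x$ be the reflection of $x$ in $\partial H$, and let $\bar u(x):=u(\bar x)$. The polarization of $u$ is
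$$
u^H:=\max\{u,\bar u\}\ \mbox{ in } H,\qquad u^H:=\min\{u,\bar u\}\ \mbox{ in } H^c .
$$

\begin{lemma}\label{polar}
If $u\in\A$, then $u^H\in\A$ and $\|u^H\|\le\|u\|$. Moreover, $u^H$ depends continuously on $(u,e,t)$.
\end{lemma}

\begin{proof}
Polarization permutes the values at $x$ and $\bar x$, so it preserves $|u|_2$ and $|u|_p$. In $H^c$ we have $0\le u^H\le u$, so $u^H$ vanishes on the hole. For $x,z\in H$, denote by $a,\bar a,b,\bar b$ the values of $u$ at $x,\bar x,z,\bar z$, and note that $k:=|x-z|^{-N-2s}\ge\bar k:=|x-\bar z|^{-N-2s}$. Then $[u]^2$ is the integral over $H\times H$ of
\begin{multline*}
k\bigl((a-b)^2+(\bar a-\bar b)^2\bigr)+\bar k\bigl((a-\bar b)^2+(\bar a-b)^2\bigr)\\
=(k+\bar k)\bigl(a^2+\bar a^2+b^2+\bar b^2-(a+\bar a)(b+\bar b)\bigr)-(k-\bar k)(a-\bar a)(b-\bar b).
\end{multline*}
Polarization leaves the first term on the right unchanged and replaces $(a-\bar a)(b-\bar b)$ by its absolute value. Hence $[u^H]\le[u]$. Continuity follows from the formula $u^H=\min\{u,\bar u\}+\mathbf 1_H|u-\bar u|$ and dominated convergence, since Euclidean isometries act continuously on $L^p(\R^N)$.
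\end{proof}

We will polarize in the direction of $\tau(u)$, which is undefined when $\tau(u)=0$. So we need to switch the polarization on gradually, without increasing the norm. The next lemma allows this.

\begin{lemma}\label{segment}
Let $u\in\A$ satisfy $\mu_u(H^c)\le\eta$, and let $u_\theta:=(1-\theta)u+\theta u^H$ with $\theta\in[0,1]$. Then $|u_\theta|_p\ge\frac12$ and
$$
\|u_\theta\|\le\|u\|\,|u_\theta|_p .
$$
In particular, $u_\theta/|u_\theta|_p\in\A$.
\end{lemma}

\begin{proof}
Since $u$ and $u^H$ are nonnegative and have unit $L^p$ norm, $\frac12\le|u_\theta|_p\le1$. Put $w:=u^H-u$ and $\varepsilon:=\theta(1-\theta)|w|_p^2$. By Lemma \ref{polar} and the bound $\|u\|^2\le2M$,
\begin{equation}\label{gain}
\|u_\theta\|^2=(1-\theta)\|u\|^2+\theta\|u^H\|^2-\theta(1-\theta)\|w\|^2\le\|u\|^2-M\varepsilon\le\Bigl(1-\frac\varepsilon2\Bigr)\|u\|^2 .
\end{equation}
Let $h:=\max\{u,u^H\}$. The second derivative of $\theta\mapsto u_\theta(x)^p$ is at most $p(p-1)h(x)^{p-2}w(x)^2$, so
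\begin{equation}\label{loss}
u_\theta^p\ge(1-\theta)u^p+\theta(u^H)^p-\tfrac12\,\theta(1-\theta)\,p(p-1)\,h^{p-2}w^2 .
\end{equation}
On the set where $w\ne0$, we have $h=u$ in $H^c$ and $h=\bar u$ in $H$. Therefore
$$
\int_{\{w\ne0\}}h^p\,dx\le2\mu_u(H^c)\le2\eta ,
$$
and H\"older's inequality together with \eqref{eta} gives $p(p-1)\int h^{p-2}w^2\,dx\le|w|_p^2$. Integrating \eqref{loss}, we obtain
$$
|u_\theta|_p^2\ge|u_\theta|_p^p\ge1-\frac\varepsilon2 .
$$
Comparison with \eqref{gain} finishes the proof.
\end{proof}

\begin{corollary}\label{push}
There is a continuous map $\Pi:\A\to\A$ such that, for every $u\in\A$:
\begin{itemize}
\item[$(i)$] $\|\Pi u\|\le\|u\|$;
\item[$(ii)$] if $|\tau(u)|\ge4R$, then $|\tau(\Pi u)|\ge6R$;
\item[$(iii)$] if $|\tau(u)|\ge8R$, then $|\tau(\Pi u)-\tau(u)|\le2R$.
\end{itemize}
\end{corollary}

\begin{proof}
Fix a continuous function $t:[0,\infty)\to[R,7R]$ equal to $R$ on $[0,3R]$ and to $7R$ on $[4R,\infty)$. Given $u\in\A$, put $d:=|\tau(u)|$ and, if $d>0$, put $H:=H(\tau(u)/d,\,t(d))$. Define
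$$
\Pi u:=
\begin{cases}
u & \mbox{if } d\le2R,\\
u_\theta/|u_\theta|_p,\ \mbox{ with } \theta=d/R-2, & \mbox{if } 2R\le d\le3R,\\
u^H & \mbox{if } d\ge3R .
\end{cases}
$$
In the middle case $B(\tau(u),R)\subset H$, so $\mu_u(H^c)\le\eta$ by \eqref{conc}. The formulas agree when $d=2R$ and when $d=3R$. By Lemmas \ref{polar} and \ref{segment}, $\Pi$ is thus a continuous map of $\A$ into itself that satisfies $(i)$.

If $d\ge4R$, then $H$ is disjoint from $B(0,7R)$, while $\mu_{u^H}(H)\ge\frac12$ by the definition of $u^H$. So $(ii)$ follows from \eqref{meet}. If $d\ge8R$, then $E:=B(\tau(u),R)$ lies in $H$, where $u^H\ge u$. Hence $\mu_{u^H}(E)>1-\eta>\eta$, and \eqref{meet} gives $(iii)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Consider the continuous map $S:=T\circ\Pi:\A\to\A$. By Lemma \ref{iter}$(iii)$ and Corollary \ref{push},
\begin{align}
|\tau(u)|\ge4R\quad&\Longrightarrow\quad|\tau(Su)|\ge4R,\label{noreturn}\\
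|\tau(u)|\ge8R\quad&\Longrightarrow\quad|\tau(Su)-\tau(u)|\le4R.\label{speed}
\end{align}
Fix $n\ge1$, take $\phi$ and $C$ from Lemma \ref{family}, and define
$$
F:\R^N\to\R^N,\qquad F(y):=y-\tau\bigl(S^n\phi(y)\bigr).
$$
If $|y|\ge C+4(n+2)R$, then \eqref{speed} and induction give $|y-\tau(S^j\phi(y))|\le C+4jR$ for $0\le j\le n$. The continuous map $F$ is therefore bounded on $\R^N$, and so it sends a large closed ball into itself. By Brouwer's theorem it has a fixed point $y_n$.

Put $u_j:=S^j\phi(y_n)$ for $0\le j\le n$. Then $\tau(u_n)=0$, and \eqref{noreturn} forces
$$
|\tau(u_j)|<4R\qquad\mbox{for all } 0\le j\le n .
$$
Since $\|u_0\|^2-\|u_n\|^2\le\delta M$, there is $j<n$ with $\|u_j\|^2-\|u_{j+1}\|^2\le\delta M/n$. Set $v_n:=\Pi u_j$, so that $Tv_n=u_{j+1}$ and $|\tau(Tv_n)|<4R$. By Lemma \ref{iter}$(ii)$ and Corollary \ref{push}$(i)$,
$$
\|v_n-Tv_n\|^2\le\|v_n\|^2-\|Tv_n\|^2\le\|u_j\|^2-\|u_{j+1}\|^2\le\frac{\delta M}{n}.
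$$
The sequence $\{v_n\}$ satisfies the hypotheses of Corollary \ref{compact}, and hence $(P)$ has a weak solution. \qed

\end{document}
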